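\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eff}{\mathrm{eff}}

\title{High-energy homogenization of a nonstationary Schr\"odinger equation:
a proof by a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

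\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\A_\eps=-\Div\check g(\bx/\eps)\nabla+\eps^{-2}V(\bx/\eps)$ be an elliptic
operator in $L_2(\R^d)$ with periodic, possibly nonsmooth, coefficients.
M.~Dorodnyi proved that Schr\"odinger wave packets with $H^3$ envelopes, attached
to any point of the dispersion relation, follow an effective system with constant
coefficients up to an $L_2$-error of order $(1+|\tau|)\eps$ at time $\tau$. We give
a short proof of this theorem in its full generality. The perturbation theory of
spectral projections is replaced by the conservation of a norm of the time
derivative of the solution.
\end{abstract}

\section*{Introduction}

\subsection{Periodic homogenization and operator error estimates}
Homogenization replaces a medium with a fine periodic structure by a homogeneous
one; see \cite{BLP}. For a function $F$ periodic with respect to a lattice
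$\Gamma\subset\R^d$, write $F^\eps(\bx)\coloneqq F(\bx/\eps)$. The model example
is the operator $\widehat\A_\eps=-\Div g^\eps\nabla$, which is compared with an
operator $\widehat\A^{\mathrm{hom}}$ with constant coefficients. M.~Birman and
T.~Suslina \cite{BSu03} made this comparison in operator norms by studying the
Floquet--Bloch decomposition near the bottom of the spectrum. For the
Schr\"odinger group they obtained in \cite{BSu08} the estimate
\begin{equation}\label{BS}
\|e^{-i\tau\widehat\A_\eps}-e^{-i\tau\widehat\A^{\mathrm{hom}}}\|
_{H^3(\R^d)\to L_2(\R^d)}\le C(1+|\tau|)\eps .
\end{equation}
Later developments, including questions of sharpness, are surveyed in \cite{Su}.

\subsection{High-frequency homogenization}
Waves whose energy is of order $\eps^{-2}$ are governed by other points of the
dispersion relation. G.~Allaire and A.~Piatnitski \cite{AP} proved effective mass
theorems for them by means of two-scale convergence and oscillating test
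functions; see also \cite{Sp,BB}. Wave packets at conical points were treated in
\cite{FW,AFL}. For tight-binding models, effective Hamiltonians of any order at a
degenerate point were constructed in \cite{BCMQ}.

High-energy analogs of \eqref{BS} are due to M.~Dorodnyi. Band edges in dimension
one were considered in \cite{D22}. The paper \cite{D23} covers every dimension and
every point of the dispersion relation, whatever its multiplicity, with
coefficients that are only measurable. Most of the work there goes into an
estimate on the periodicity cell. A resolvent identity is iterated until the
remainder is of third order. Contour integration then gives expansions of a
spectral projection and of the corresponding part of the operator, and these are
used to compare the exponentials. We know of no other proof in this generality.

\subsection{Main results and method}
We give a new proof of the main theorem of \cite{D23}, which is the estimate
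\[
\|u_{j,\eps}(\cdot,\tau)-u^{\eff}_{j,\eps}(\cdot,\tau)\|_{L_2(\R^d)}
\le\mathcal C(1+|\tau|)\eps\|f_j\|_{H^3(\R^d)} .
\]
Here $u_{j,\eps}$ is the solution issuing from a Bloch wave with envelope $f_j$,
and $u^{\eff}_{j,\eps}$ is built from the effective system. The precise statement
is Theorem~\ref{main}.

On the cell, the equation takes the form $iu'=(H_0+B)u$, where $B$ is a form
perturbation of small size $h$ and $H_0u(0)=0$. Thus $u'(0)$ is of order $h$.
Since $u'$ solves the same equation, \emph{it stays of order $h$ for all time}.
Let $P$ be the projection onto the kernel of $H_0$, and let $R$ be the reduced
resolvent. The equation gives
\[
u-Pu=R(iu'-Bu).
\]
We use this identity twice: first to see that $u-Pu$ is of order $h$, and then to
eliminate $u-Pu$ from the equation for $Pu$. The outcome is the effective equation
with an error of order $h^3$. No information about the eigenvalues or the spectral
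projections of the perturbed operator is needed, and there are no resolvent
expansions, contour integrals or second correctors.

The ingredients have well-known sources. Controlling fast oscillations through the
initial time derivative is the bounded derivative principle of H.-O.~Kreiss
\cite{Kr}. The elimination is a time-dependent form of L\"owdin's partitioning
\cite{Lo}. Absorbing a total derivative with the help of the reduced resolvent
goes back to T.~Kato's proof of the adiabatic theorem \cite{Ka}; see also
\cite{BFGY}. Here it amounts to testing the equation against a corrected Bloch
wave, as in \cite{AP}. Bounds on $u-Pu$ that are uniform in time were obtained in
other settings, by block diagonalization, in \cite{BFNPY,Sz}. The reduction from
$\R^d$ to the cell follows \cite{BSu03,D23}. Our contribution is to combine these
devices into the proof of Theorem~\ref{cell}.

Apart from elementary spectral theory, we quote two classical facts, both stated
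in Sec.~\ref{s2}: the Floquet--Bloch decomposition and the local boundedness of
weak solutions of elliptic equations.

\subsection{Plan of the paper}
Sections~\ref{s1} and~\ref{s2} introduce the operator and its fibers.
Section~\ref{s3} contains the estimate on the cell and the formulas for the
effective coefficients. The main theorem is stated and deduced in Sec.~\ref{s4}.

\subsection{Notation}
Inner products are linear in the first argument. We write
$\langle\cdot,\cdot\rangle$ for the inner product of $\mathbb C^n$,
$\mathbf e_1,\dots,\mathbf e_n$ for its standard basis, and $z^*$ for the complex
conjugate of $z$. Further, $\partial_r=\partial/\partial x_r$, $\bD=-i\nabla$, and
$\hat f(\bxi)=(2\pi)^{-d/2}\int e^{-i\langle\bxi,\bx\rangle}f(\bx)\,d\bx$. The
space $H^q(\R^d)$ carries the norm $\|(1+|\bxi|^2)^{q/2}\hat f\|_{L_2(\R^d)}$.

\section{The operator \texorpdfstring{$\A$}{A}}\label{s1}
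Let $d\ge1$. Denote by $\Omega$ the cell of the lattice $\Gamma$ and by
$\widetilde\Omega$ the central Brillouin zone of the dual lattice, so that
$|\Omega||\widetilde\Omega|=(2\pi)^d$. Fix any $\varkappa>0$ such that the ball
$\{|\bxi|<\varkappa\}$ lies in $\widetilde\Omega$.

The coefficients $g$ and $\omega$ are measurable and $\Gamma$-periodic. The
$(d\times d)$-matrix $g(\bx)$ is real, symmetric, bounded and uniformly positive
definite. The function $\omega$ is positive, and $\omega,\omega^{-1}\in L_\infty$.
The selfadjoint operator
\begin{equation}\label{A}
\A=\omega^{-1}\bD^*g\,\bD\,\omega^{-1}
\end{equation}
in $L_2(\R^d)$ corresponds to the closed form
$\|g^{1/2}\bD\,\omega^{-1}u\|^2_{L_2(\R^d)}$, $\omega^{-1}u\in H^1(\R^d)$.

This is the class of operators treated in \cite{D23}. It contains every periodic
Schr\"odinger operator $-\Div\check g\nabla+V$ whose spectrum begins at zero,
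where $\check g$ satisfies the same conditions as $g$ and $V\in L_q(\Omega)$ is
real ($q>d/2$ if $d\ge2$, and $q=1$ if $d=1$). One takes for $\omega$ the positive
periodic ground state and puts $g=\omega^2\check g$; see \cite[Ch.~6]{BSu03}.

\section{Spectral decomposition of the operator \texorpdfstring{$\A$}{A}}\label{s2}
In this section and the next, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to
$L_2(\Omega)$ or $L_2(\Omega;\mathbb C^d)$. Functions on $\Omega$ are extended
periodically. Let $\fH_+$ be the space of periodic functions $u$ with
$\omega^{-1}u\in H^1_{\mathrm{loc}}(\R^d)$. For $\bk\in\R^d$, put
\[
X(\bk)=g^{1/2}(\bD+\bk)\omega^{-1},\qquad
\mathfrak a(\bk)[u,v]=(X(\bk)u,X(\bk)v),\quad u,v\in\fH_+ .
\]
The form $\mathfrak a(\bk)$ is closed. It defines a nonnegative operator $\A(\bk)$
in $L_2(\Omega)$ with discrete spectrum.

We use the Floquet--Bloch decomposition (see \cite[Ch.~2]{BSu03} or \cite{Ku}) in
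the following form. For any fixed $\bk^\circ\in\R^d$, the inverse Gelfand
transformation
\begin{equation}\label{U}
(\mathcal Uw)(\bx)=|\widetilde\Omega|^{-1/2}\int_{\widetilde\Omega}
e^{i\langle\bk^\circ+\bxi,\bx\rangle}w(\bx,\bxi)\,d\bxi
\end{equation}
maps $L_2(\widetilde\Omega;L_2(\Omega))$ unitarily onto $L_2(\R^d)$, and
\begin{equation}\label{FB}
\mathcal U^{-1}\A\,\mathcal U=\int_{\widetilde\Omega}^{\oplus}
\A(\bk^\circ+\bxi)\,d\bxi .
\end{equation}

From now on, $\bk^\circ$ is fixed and $\lambda_0$ is an arbitrary eigenvalue of
$\A(\bk^\circ)$. Let $\fN$ be its eigenspace, $P$ the orthogonal projection onto
$\fN$, and $\varsigma_1,\dots,\varsigma_n$ any orthonormal basis of $\fN$. Let
$d_0$ be the distance between $\lambda_0$ and the nearest other eigenvalue of
$\A(\bk^\circ)$.

\begin{remark}\label{bounded}
The functions $\varsigma_l$ are bounded. Indeed,
$\psi=e^{i\langle\bk^\circ,\bx\rangle}\omega^{-1}\varsigma_l$ is a weak solution
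of $-\Div g\nabla\psi=\lambda_0\omega^2\psi$ in $\R^d$, and so are its real and
imaginary parts. Every real $H^1_{\mathrm{loc}}$ solution of a homogeneous
uniformly elliptic equation in divergence form with bounded measurable real
coefficients is locally bounded \cite[Theorem~8.17]{GT}; for $d=1$ the Sobolev
embedding suffices. Since $|\psi|$ is periodic, it is bounded. We put
\[
M\coloneqq\Bigl(\sum_{l=1}^n\|\varsigma_l\|_{L_\infty}^2\Bigr)^{1/2}.
\]
The normalization $\|\varsigma_1\|=1$ gives $|\Omega|^{-1/2}\le M$.
\end{remark}

\section{Threshold approximations}\label{s3}

\subsection{The perturbation and the reduced resolvent}
Introduce the norms $\|u\|_\pm=\|(\A(\bk^\circ)+I)^{\pm1/2}u\|$. We equip $\fH_+$
with the norm $\|\cdot\|_+$ and let $\fH_-$ be the completion of $L_2(\Omega)$ in
the norm $\|\cdot\|_-$. Then $\fH_+\subset L_2(\Omega)\subset\fH_-$, and
$(\cdot,\cdot)$ extends to a duality between $\fH_-$ and $\fH_+$. A bounded form
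on $\fH_+$ is thereby a bounded operator from $\fH_+$ to $\fH_-$. In particular,
$\mathfrak a(\bk)$ gives an extension of $\A(\bk)$, denoted by the same symbol.

Fix $\bxi\in\R^d$ and put
\[
H_0=\A(\bk^\circ)-\lambda_0I,\qquad H=\A(\bk^\circ+\bxi)-\lambda_0I,\qquad
h=\mu|\bxi|,
\]
where $\mu\coloneqq\|g\|_{L_\infty}^{1/2}\|\omega^{-1}\|_{L_\infty}$. We have
$X(\bk^\circ+\bxi)=X+Y$ with $X=X(\bk^\circ)$ and $Y=g^{1/2}\bxi\,\omega^{-1}$.
Hence $H=H_0+B$, where $B=B_1+B_2$ and
\[
(B_1u,v)=(Xu,Yv)+(Yu,Xv),\qquad(B_2u,v)=(Yu,Yv),\qquad u,v\in\fH_+ .
\]
Since $\|Yu\|\le h\|u\|$ and $\|u\|_+^2=\|Xu\|^2+\|u\|^2$,
\begin{equation}\label{B}
\|B_1\|_{\fH_+\to\fH_-}\le h,\qquad\|B_2\|_{\fH_+\to\fH_-}\le h^2 .
\end{equation}

The reduced resolvent $R$ is equal to zero on $\fN$ and to
$(\lambda-\lambda_0)^{-1}$ on the eigenspace of $\A(\bk^\circ)$ with eigenvalue
$\lambda\ne\lambda_0$. In an eigenbasis of $\A(\bk^\circ)$ one sees that $P$ and
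$R$ extend to $\fH_-$, and that
\begin{gather}
\|P\|_{\fH_-\to\fH_+}=1+\lambda_0,\qquad
\|R\|_{\fH_-\to\fH_+}\le1+(1+\lambda_0)d_0^{-1},\label{PR}\\
PH_0=0,\qquad RH_0=I-P,\qquad RP=0\qquad\text{on }\fH_+ .\label{alg}
\end{gather}
Define an operator $G=G(\bxi)$ in the finite-dimensional space $\fN$ by
\begin{equation}\label{G}
G\coloneqq P(B-B_1RB_1)\big|_{\fN}.
\end{equation}
It is selfadjoint, because $B$, $B_1$ and $R$ are symmetric with respect to the
duality.

\subsection{Approximation for the operator exponential}

\begin{thrm}\label{cell}
There is a constant $C_0$, depending only on $\lambda_0$ and $d_0$, such that
\[
\|e^{-itH}\varphi-e^{-itG}\varphi\|\le C_0(h+|t|h^3)\|\varphi\|
\]
for all $\bxi\in\R^d$, $t\in\R$ and $\varphi\in\fN$.
\end{thrm}

\begin{proof}
Let $\|\varphi\|=1$, so that $\|\varphi\|_+=(1+\lambda_0)^{1/2}$. The left-hand
side is at most $2$, so we may assume that $h\le1$. The symbol $O(h^m)$ will
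denote an element of $\fH_+$ whose $\fH_+$-norm is at most $C(\lambda_0,d_0)h^m$
for all $t$. Put $u(t)=e^{-itH}\varphi$.

\emph{Step 1. The conservation law.} Write $A=\A(\bk^\circ+\bxi)$. The norms
$\|v\|_+$ and
\[
\|(A+I)^{1/2}v\|=\bigl(\|(X+Y)v\|^2+\|v\|^2\bigr)^{1/2}
\]
differ by at most $\|Yv\|\le\|v\|$, so each is at most twice the other. By duality
the same holds for $\|v\|_-$ and $\|(A+I)^{-1/2}v\|$. The group $e^{-itH}$
preserves both norms $\|(A+I)^{\pm1/2}v\|$, and therefore acts in $\fH_\pm$ with
norm at most $4$. Since $\varphi\in\fH_+=\Dom A^{1/2}$, the spectral theorem gives
$u\in C(\R;\fH_+)\cap C^1(\R;\fH_-)$ and
\[
iu'=Hu=e^{-itH}H\varphi=e^{-itH}B\varphi .
\]
By \eqref{B}, it follows that
\begin{equation}\label{cons}
\|u(t)\|_+\le4\|\varphi\|_+,\qquad\|u'(t)\|_-\le8h\|\varphi\|_+,\qquad t\in\R .
\end{equation}

\emph{Step 2. Elimination of $u-Pu$.} Apply $R$ and $P$ to the equation
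$iu'=H_0u+Bu$. By \eqref{alg},
\begin{equation}\label{split}
u-Pu=R(iu'-Bu),\qquad iPu'=PBPu+PB(u-Pu).
\end{equation}
The first identity, with \eqref{B}, \eqref{PR} and \eqref{cons}, shows that
$u-Pu=O(h)$. Now insert the first identity into the second and collect the time
derivatives on the left. We find that the $\fN$-valued $C^1$ function
$z\coloneqq Pu-PBRu$ satisfies
\begin{equation}\label{z}
iz'=PBPu-PBRBu .
\end{equation}
Since $RP=0$, we also have
\begin{equation}\label{close}
z(0)=\varphi,\qquad Pu-z=PBR(u-Pu)=O(h^2),\qquad u-z=O(h).
\end{equation}

\emph{Step 3. Comparison with the effective equation.} By \eqref{G} and \eqref{z},
\[
iz'-Gz=PB(Pu-z)-PBRB(u-z)-P(B_2RB+B_1RB_2)z .
\]
Each of the three terms is $O(h^3)$, by \eqref{B}, \eqref{PR}, \eqref{close} and
$z=O(1)$. The operator $e^{itG}$ is unitary in $\fN$, and
$(e^{itG}z)'=-ie^{itG}(iz'-Gz)$. Integrating from $0$ to $t$, we obtain
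\[
\|z(t)-e^{-itG}\varphi\|\le C(\lambda_0,d_0)|t|h^3 .
\]
Together with $u-z=O(h)$, this is the required estimate.
\end{proof}

\subsection{The operator \texorpdfstring{$G$}{G} in a basis of
\texorpdfstring{$\fN$}{N}}
Let $J\colon\mathbb C^n\to\fN$ be the unitary map
$J\mathbf c=\sum_lc_l\varsigma_l$. The \emph{effective symbol} is the Hermitian
matrix $\fg(\bxi)\coloneqq J^{-1}(\lambda_0I+G(\bxi))J$. In terms of it,
Theorem~\ref{cell} reads
\begin{equation}\label{cell2}
\bigl\|e^{-it\A(\bk^\circ+\bxi)}J-Je^{-it\fg(\bxi)}\bigr\|
_{\mathbb C^n\to L_2(\Omega)}\le C_0\bigl(\mu|\bxi|+\mu^3|t||\bxi|^3\bigr).
\end{equation}

Let us write out the entries of $\fg(\bxi)$. By definition,
$(B_1u,v)=\sum_r\xi_r\mathfrak b_r[u,v]$, where
\[
\mathfrak b_r[u,v]=\sum_{s=1}^d\int_\Omega g_{rs}
\bigl(i\omega^{-1}u\,\partial_s(\omega^{-1}v^*)
-i\omega^{-1}v^*\partial_s(\omega^{-1}u)
+2k^\circ_s\omega^{-2}uv^*\bigr)\,d\bx .
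\]
Consequently, $RB_1\varsigma_p=-i\sum_r\xi_r\Lambda_r^p$, where
$\Lambda_r^p\in\fH_+\cap\fN^\perp$ is the unique solution of the cell problem
\[
\mathfrak a(\bk^\circ)[\Lambda_r^p,v]-\lambda_0(\Lambda_r^p,v)
=i\,\mathfrak b_r[\varsigma_p,v],\qquad v\in\fH_+\cap\fN^\perp .
\]
Substituting this into $(G\varsigma_p,\varsigma_l)$, we get
\begin{gather}
\fg(\bxi)_{lp}=\lambda_0\delta_{lp}+\sum_{r=1}^d\fg^{1,lp}_r\xi_r
+\sum_{r,q=1}^d\fg^{2,lp}_{rq}\xi_r\xi_q,\label{symbol}\\
\fg^{1,lp}_r=\mathfrak b_r[\varsigma_p,\varsigma_l],\qquad
\fg^{2,lp}_{rq}=i\,\mathfrak b_q[\Lambda_r^p,\varsigma_l]
+\int_\Omega g_{qr}\omega^{-2}\varsigma_p\varsigma_l^*\,d\bx .\notag
\end{gather}
These are exactly the symbol and the effective coefficients of
\cite[Sec.~3.3]{D23}.

\section{Main results}\label{s4}
For $\eps>0$, let $\A_\eps$ be the operator \eqref{A} with coefficients $g^\eps$
and $\omega^\eps$. The \emph{effective operator} is the selfadjoint Fourier
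multiplier $\A_\eps^{\eff}\coloneqq\eps^{-2}\fg(\eps\bD)$ in
$L_2(\R^d;\mathbb C^n)$, taken on its maximal domain. By \eqref{symbol}, its
entries are
\[
\A_\eps^{\eff,lp}=\eps^{-2}\lambda_0\delta_{lp}
-i\eps^{-1}\sum_{r=1}^d\fg_r^{1,lp}\partial_r-\Div\fg^{2,lp}\nabla .
\]
Given $j\in\{1,\dots,n\}$ and $f_j\in L_2(\R^d)$, consider the Cauchy problems
\begin{equation}\label{Cauchy}
\left\{\begin{aligned}
&i\partial_\tau u_{j,\eps}=\A_\eps u_{j,\eps},\\
&u_{j,\eps}|_{\tau=0}=e^{i\eps^{-1}\langle\bk^\circ,\bx\rangle}\varsigma_j^\eps f_j,
\end{aligned}\right.
\qquad\qquad
\left\{\begin{aligned}
&i\partial_\tau\mathbf v^{\eff}_{j,\eps}=\A_\eps^{\eff}\mathbf v^{\eff}_{j,\eps},\\
&\mathbf v^{\eff}_{j,\eps}|_{\tau=0}=f_j\mathbf e_j .
\end{aligned}\right.
\end{equation}
Their solutions are given by the corresponding unitary groups. From the components
$v^{\eff}_{jl,\eps}$ of $\mathbf v^{\eff}_{j,\eps}$ we form the function
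\begin{equation}\label{ueff}
u^{\eff}_{j,\eps}(\bx,\tau)\coloneqq e^{i\eps^{-1}\langle\bk^\circ,\bx\rangle}
\sum_{l=1}^n\varsigma_l^\eps(\bx)\,v^{\eff}_{jl,\eps}(\bx,\tau).
\end{equation}

\begin{thrm}[{Dorodnyi \cite[Theorem~4.1]{D23}}]\label{main}
Suppose that $f_j\in H^3(\R^d)$, and define $u_{j,\eps}$ and $u^{\eff}_{j,\eps}$
by \eqref{Cauchy} and \eqref{ueff}. Then, for all $\eps>0$ and $\tau\in\R$,
\begin{equation}\label{est}
\|u_{j,\eps}(\cdot,\tau)-u^{\eff}_{j,\eps}(\cdot,\tau)\|_{L_2(\R^d)}
\le\mathcal C(1+|\tau|)\eps\|f_j\|_{H^3(\R^d)} .
\end{equation}
One can take $\mathcal C=M\bigl(2\varkappa^{-1}+C_0(\mu+\mu^3)\bigr)$. This
constant is determined by $\lambda_0$, $d_0$, $\varkappa$, $\|g\|_{L_\infty}$,
$\|\omega^{-1}\|_{L_\infty}$ and the norms $\|\varsigma_l\|_{L_\infty}$,
$l=1,\dots,n$.
\end{thrm}

\begin{proof}
In this proof, norms without an index are $L_2$-norms on $\R^d$. For
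$\bff\in L_2(\R^d;\mathbb C^n)$, put
\[
W\bff=e^{i\langle\bk^\circ,\bx\rangle}
\sum_{l=1}^n\langle\bff,\mathbf e_l\rangle\varsigma_l,
\qquad E(t)=e^{-it\A}W-We^{-it\fg(\bD)} .
\]
By Remark~\ref{bounded}, $\|W\bff\|\le M\|\bff\|$, whence
$\|E(t)\bff\|\le2M\|\bff\|$.

Let $\bff\in H^3(\R^d;\mathbb C^n)$. Split it as $\bff=\bff_<+\bff_>$, where
$\hat\bff_<$ and $\hat\bff_>$ are the parts of $\hat\bff$ on $|\bxi|<\varkappa$
and on $|\bxi|\ge\varkappa$. For the second part,
\[
\|E(t)\bff_>\|\le2M\|\bff_>\|\le2M\varkappa^{-1}\bigl\||\bD|\bff\bigr\| .
\]
For the first part, comparing the Fourier inversion formula with \eqref{U} gives
$W\bff_<=|\Omega|^{-1/2}\,\mathcal UJ\hat\bff_<$. The same formula applies to
$e^{-it\fg(\bD)}\bff_<$. Therefore, by \eqref{FB},
\[
\|E(t)\bff_<\|^2=|\Omega|^{-1}\int_{|\bxi|<\varkappa}
\bigl\|\bigl(e^{-it\A(\bk^\circ+\bxi)}J-Je^{-it\fg(\bxi)}\bigr)\hat\bff(\bxi)
\bigr\|^2_{L_2(\Omega)}\,d\bxi .
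\]
We bound the integrand by \eqref{cell2}, use $|\Omega|^{-1/2}\le M$, and add the
two parts:
\begin{equation}\label{unit}
\|E(t)\bff\|\le\mathcal C\Bigl(\bigl\||\bD|\bff\bigr\|
+|t|\,\bigl\||\bD|^3\bff\bigr\|\Bigr).
\end{equation}

It remains to rescale. The unitary operator $(T_\eps u)(\bx)=\eps^{d/2}u(\eps\bx)$
satisfies $T_\eps\A_\eps=\eps^{-2}\A T_\eps$ and $\bD T_\eps=\eps T_\eps\bD$.
Hence
\[
T_\eps\bigl(u_{j,\eps}(\cdot,\tau)-u^{\eff}_{j,\eps}(\cdot,\tau)\bigr)
=E(\eps^{-2}\tau)\,T_\eps f_j\mathbf e_j,\qquad
\bigl\||\bD|^mT_\eps f_j\bigr\|=\eps^m\bigl\||\bD|^mf_j\bigr\| .
\]
Now \eqref{unit} yields
\[
\|u_{j,\eps}(\cdot,\tau)-u^{\eff}_{j,\eps}(\cdot,\tau)\|
\le\mathcal C\eps\Bigl(\bigl\||\bD|f_j\bigr\|
+|\tau|\,\bigl\||\bD|^3f_j\bigr\|\Bigr),
\]
and \eqref{est} follows.
\end{proof}

\begin{remark}
In \cite{D23} the radius $\varkappa$ must be small for two reasons. A ball of this
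radius has to fit into a fundamental domain of the dual lattice, and the $n$
eigenvalues issuing from $\lambda_0$ have to stay apart from the other eigenvalues
for $|\bk-\bk^\circ|\le\varkappa$. We have used only the first condition. Thus
every radius admissible there is admissible here, and one may always take the
inradius of $\widetilde\Omega$.
\end{remark}

\begin{remark}
The left-hand side of \eqref{est} never exceeds $2M\|f_j\|_{L_2(\R^d)}$. As in
\cite{D23}, interpolation then gives, for $0\le q\le3$ and $f_j\in H^q(\R^d)$,
\[
\|u_{j,\eps}(\cdot,\tau)-u^{\eff}_{j,\eps}(\cdot,\tau)\|_{L_2(\R^d)}
\le(2M)^{1-q/3}\bigl(\mathcal C(1+|\tau|)\eps\bigr)^{q/3}\|f_j\|_{H^q(\R^d)} .
\]
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AP} G.~Allaire, A.~Piatnitski, \emph{Homogenization of the Schr\"odinger
equation and effective mass theorems}, Comm. Math. Phys. \textbf{258} (2005), 1--22.

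\bibitem{AFL} H.~Ammari, X.~Fu, B.~Li, \emph{Accidental threefold Dirac points at
the origin of the Brillouin zone and wave-packet dynamics}, arXiv:2611.29203.

\bibitem{BCMQ} G.~Bal, P.~Cazeaux, D.~Massatt, S.~Quinn, \emph{Effective
Hamiltonians and asymptotic band coupling}, arXiv:2611.28328.

\bibitem{BB} L.~Barletti, N.~Ben Abdallah, \emph{Quantum transport in crystals:
effective-mass theorem and $k\cdot p$ Hamiltonians}, arXiv:1411.3840.

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions, G.~Papanicolaou, \emph{Asymptotic
analysis for periodic structures}, North-Holland, Amsterdam, 1978.

\bibitem{BSu03} M.~Sh.~Birman, T.~A.~Suslina, \emph{Second order periodic
differential operators. Threshold properties and homogenization}, Algebra i Analiz
\textbf{15} (2003), no.~5, 1--108.

\bibitem{BSu08} M.~Sh.~Birman, T.~A.~Suslina, \emph{Operator error estimates in the
homogenization problem for nonstationary periodic equations}, Algebra i Analiz
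\textbf{20} (2008), no.~6, 30--107.

\bibitem{BFGY} D.~Burgarth, P.~Facchi, G.~Gramegna, K.~Yuasa, \emph{One bound to
rule them all: from Adiabatic to Zeno}, arXiv:2111.08961.

\bibitem{BFNPY} D.~Burgarth, P.~Facchi, H.~Nakazato, S.~Pascazio, K.~Yuasa,
\emph{Eternal adiabaticity}, arXiv:2011.04713.

\bibitem{D22} M.~Dorodnyi, \emph{High-frequency homogenization of nonstationary
periodic equations}, arXiv:2202.03919.

\bibitem{D23} M.~Dorodnyi, \emph{High-energy homogenization of a multidimensional
nonstationary Schr\"odinger equation}, arXiv:2301.05907.

\bibitem{FW} C.~L.~Fefferman, M.~I.~Weinstein, \emph{Wave packets in honeycomb
structures and two-dimensional Dirac equations}, arXiv:1212.6072.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Ka} T.~Kato, \emph{On the adiabatic theorem of quantum mechanics},
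J. Phys. Soc. Japan \textbf{5} (1950), 435--439.

\bibitem{Kr} H.-O.~Kreiss, \emph{Problems with different time scales for partial
differential equations}, Comm. Pure Appl. Math. \textbf{33} (1980), 399--439.

\bibitem{Ku} P.~Kuchment, \emph{An overview of periodic elliptic operators},
Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

\bibitem{Lo} P.-O.~L\"owdin, \emph{A note on the quantum-mechanical perturbation
theory}, J. Chem. Phys. \textbf{19} (1951), 1396--1401.

\bibitem{Sp} C.~Sparber, \emph{Effective mass theorems for nonlinear Schr\"odinger
equations}, arXiv:math-ph/0410017.

\bibitem{Su} T.~A.~Suslina, \emph{Operator-theoretic approach to the homogenization
of Schr\"odinger-type equations with periodic coefficients}, Russian Math. Surveys
\textbf{78} (2023), no.~6, 1023--1154.

\bibitem{Sz} Z.~Szab\'o, S.~Gehr, P.~Facchi, K.~Yuasa, D.~Burgarth, D.~Lonigro,
\emph{Robust quantification of spectral transitions in perturbed quantum systems},
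arXiv:2505.19904.
\end{thebibliography}

\end{document}
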